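# A short proof of nonhomogenization for the strain G-equation in a cellular flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprio proved that the strain G-equation with the physical cutoff has no effective burning velocity in the standard cellular flow, for parameters in a narrow window. His proof uses two auxiliary Hamilton–Jacobi equations, a control representation, and a propagation theorem of Xin and Yu. We give a short proof from the definition of a viscosity solution, using quadratic barriers and one explicit curve. The proof gives an explicit constant and covers all $d>0$ and $Ad\ge\sqrt{1+4d^2}$.

## 1. Introduction

Let $A,d>0$ and $\mu=Ad$. The cellular flow is
$$V(x)=A(-\sin x_1\cos x_2,\ \cos x_1\sin x_2).$$
Its strain tensor is $S=A\,\mathrm{diag}(-\Phi,\Phi)$, where $\Phi(x)=\cos x_1\cos x_2$. For a unit vector $p$, the physical strain G-equation is
$$G_t+H(x,\nabla G)=0,\qquad G(x,0)=p\cdot x,\tag{1}$$
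where $H(x,0)=0$ and
$$H(x,q)=\Big(1-\mu\Phi(x)\,\frac{q_1^2-q_2^2}{|q|^2}\Big)_+|q|+V(x)\cdot q .$$

Throughout, $G$ is the viscosity solution of (1). This means that $G$ is continuous, $u=G-p\cdot x$ is $2\pi$-periodic in $x_1$ and $x_2$, and the following holds for every $C^1$ function $\varphi$:

- $\varphi_t+H(x,\nabla\varphi)\le0$ at local maxima of $G-\varphi$ with $t>0$;
- $\varphi_t+H(x,\nabla\varphi)\ge0$ at local minima of $G-\varphi$ with $t>0$.

An effective burning velocity exists if $-u(x,t)/t$ converges to a constant as $t\to\infty$. For $\mu>1$ put
$$r=\arccos(1/\mu),\qquad \mathcal D=[\pi-r,\pi+r]\times\{0\},\qquad x_{\rm f}=(\pi/2,0).$$

### Previous results

Xin and Yu [6] used differential games to study the *uncut* equation, in which the positive part is omitted. For $d<1/4$, $A\ge4$ and $\mu\le1+d/10$, they proved that its solution decreases at $x_{\rm f}$ at asymptotic rate at least $CA/\log A$. This is [6, Theorem 1.3(ii)], as quoted in [3, Theorem 5.1].

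Xin, Yu and Ronney [7, §5.2] expected (1) to have an effective burning velocity. Caprio [3, Theorem 2.1] disproved this in the window
$$0<d<\tfrac{20}{399},\qquad \sqrt{1+4d^2}<\mu\le1+\tfrac d{10}.\tag{2}$$
Under (2), he proved statements (i)–(iii) below with $c=CA/\log A$, for an unspecified universal $C>0$.

His is the only proof I know of. For (i), it majorizes $H$ by a convex Hamiltonian, proves a control formula for the majorant, and shows that all controlled trajectories starting in $\mathcal D$ stay there. For (ii), it compares with the uncut equation and quotes the Xin–Yu theorem.

### The result

**Theorem 1.** *Let $d>0$, $\mu\ge\sqrt{1+4d^2}$ and $|p|=1$. Put*
$$c=\frac{\pi A\,(|p_1|+|p_2|)}{2\,\big(\pi+\log(8\mu A)\big)} .$$
*Then:*

(i) $G(x,t)\ge\pi p_1-r|p_1|$ *for all $x\in\mathcal D$ and $t\ge0$;*

(ii) $\displaystyle\liminf_{t\to\infty}\,-G(x_{\rm f},t)/t\ge c$;

(iii) $\displaystyle\liminf_{t\to\infty}\,\operatorname{osc}u(\cdot,t)/t\ge c$.

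*In particular, there is no effective burning velocity.*

This contains Caprio's theorem, with $C=1/2$. Indeed, (2) gives $A>19$ and $\mu<1.01$. Hence $\pi+\log(8\mu)<5.3<2\log A$, and
$$c\ge\frac{\pi A}{6\log A}>\frac{A}{2\log A}.$$

### What is new

The main contribution is the proof. It uses no auxiliary equation, no control or game representation, and no result from [3] or [6]. It does not need the general comparison theorem for viscosity solutions either.

The key observation is that the cutoff makes fast propagation easy. Since the burning speed is never negative, the flame can ride the flow past the stagnation points, however strong the strain is there. It only needs to burn near the midpoints of the cell edges, where the strain vanishes. A single curve, $\cos(x_1-x_2)=g(\cos(x_1+x_2))$ with $g$ explicit, does both, and it replaces the Xin–Yu theorem.

As a by-product, both upper bounds in (2) disappear and equality is allowed in the lower bound on $\mu$. I make no claim about homogenization when $\mu<\sqrt{1+4d^2}$. An appendix gives a short proof of the second, independent theorem of [3].

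### Credits

The segment $\mathcal D$, the threshold $\sqrt{1+4d^2}$ and the pointwise bound (4) below are Caprio's. Lemmas 2 and 3 are standard in kind (compare [2]) and are proved here in full. The origin of the rate $A/\log A$, namely travel near the cell edges with a logarithmic delay at each corner, is well known for fronts without strain [1, 5]. Our curve was suggested by the open diagonal streamlines of the cat's-eye flows [4].

## 2. Comparison with a classical barrier

The Hamiltonian is positively homogeneous of degree one in $q$. Since $\Phi$, $V$ and $s\mapsto s_+$ are Lipschitz, there is $L>0$ with
$$|H(x,q)-H(y,q)|\le L\,|x-y|\,|q|.\tag{3}$$
Also, $G-p\cdot x$ is bounded on bounded time intervals.

**Lemma 2.** *Let $0\le s<\tau$ and $w\in C^1(\mathbb R^2\times[s,\tau])$. The limits below are as $|x|\to\infty$, uniformly in $t$.*

(a) *If $w_t+H(x,\nabla w)\ge0$, $w/|x|\to+\infty$, and $G\le w$ at time $s$, then $G\le w$ throughout.*

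(b) *If $w_t+H(x,\nabla w)\le0$, $w/|x|\to-\infty$, and $G\ge w$ at time $s$, then $G\ge w$ throughout.*

*Proof.* Suppose (a) fails. Then, for small $\eta>0$, the function $G-w-\eta/(\tau-t)$ is positive somewhere in $\mathbb R^2\times[s,\tau)$. It is negative at $t=s$, and it tends to $-\infty$ as $|x|\to\infty$ or $t\to\tau$. So it has a maximum with $s<t<\tau$. At that point the definition gives
$$\eta/(\tau-t)^2+w_t+H(x,\nabla w)\le0,$$
a contradiction. For (b), argue in the same way at a minimum of $G-w+\eta/(\tau-t)$. ∎

## 3. The slow segment: proof of (i)

The hypothesis on $\mu$ says that
$$A\sin r=\frac{\sqrt{\mu^2-1}}{d}\ge2 .$$

Given $x$, let $y=(\pi+z,0)$ be the nearest point of $\mathcal D$, and put $q=y-x$. We claim that $H(y,q)\le0$. We may assume $q\neq0$. With $m=\mu\cos z\ge1$,
$$H(y,q)=\frac{\big((1+m)q_1^2+(1-m)q_2^2\big)_+}{|q|}+Aq_1\sin z\le(1+m)|q_1|+Aq_1\sin z.\tag{4}$$
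If $q_1=0$, the right side vanishes. Otherwise $y$ is an endpoint of $\mathcal D$, with $z=-r\operatorname{sgn}q_1$ and $m=1$. The right side is then $(2-A\sin r)|q_1|\le0$. This proves the claim.

As a function of $x$,
$$|q|^2=(|x_1-\pi|-r)_+^2+x_2^2$$
is $C^1$, with gradient $-2q$. Let $B=\pi p_1-r|p_1|$, the minimum of $p\cdot x$ on $\mathcal D$. For $\varepsilon>0$ set
$$w=B-\varepsilon-\varepsilon^{-1}e^{2Lt}|q|^2 .$$
By homogeneity, (3) and the claim,
$$w_t+H(x,\nabla w)=2\varepsilon^{-1}e^{2Lt}\big(H(x,q)-L|q|^2\big)\le2\varepsilon^{-1}e^{2Lt}H(y,q)\le0 .$$
At time $0$ we have $p\cdot x\ge B-|q|\ge w$. Lemma 2(b) gives $G\ge w$ for all $t\ge0$. On $\mathcal D$ this reads $G\ge B-\varepsilon$. Letting $\varepsilon\to0$ proves (i). ∎

## 4. The fast point: proof of (ii) and (iii)

Call a continuous, piecewise $C^1$ curve $\gamma$ *admissible* if
$$|\dot\gamma-V(\gamma)|\le\big(1-\mu|\Phi(\gamma)|\big)_+ .$$

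**Lemma 3.** *If $\gamma$ is admissible, then $G(\gamma(t),t)$ is nonincreasing for $t\ge0$.*

*Proof.* It suffices to compare the values at the ends of an interval $[s,\tau]$ on which $\gamma$ is $C^1$. For every $q$,
$$H(\gamma,q)\ge\big(1-\mu|\Phi(\gamma)|\big)_+|q|+V(\gamma)\cdot q\ge\dot\gamma\cdot q.\tag{5}$$
Now put $q=x-\gamma(t)$, fix $\varepsilon>0$, and set
$$w=G(\gamma(s),s)+\varepsilon+Me^{2Lt}|q|^2 .$$
Since $G(\cdot,s)$ is continuous and grows at most linearly, $G\le w$ at time $s$ when $M$ is large. By (3) and (5),
$$w_t+H(x,\nabla w)=2Me^{2Lt}\big(L|q|^2+H(x,q)-\dot\gamma\cdot q\big)\ge0 .$$
Lemma 2(a) gives $G(\gamma(\tau),\tau)\le G(\gamma(s),s)+\varepsilon$. Let $\varepsilon\to0$. ∎

Suppose $\gamma$ is admissible on $(-\infty,0]$ and $\gamma(0)=x_{\rm f}$. Applying Lemma 3 to $s\mapsto\gamma(s-t)$ on $[0,t]$ gives
$$G(x_{\rm f},t)\le p\cdot\gamma(-t).\tag{6}$$
So we need admissible curves that reach $x_{\rm f}$ quickly from far away.

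### The curve

In the coordinates $a=x_1+x_2$, $b=x_1-x_2$, the point $x_{\rm f}$ is $a=b=\pi/2$, and
$$V_1+V_2=-A\sin b,\qquad V_1-V_2=-A\sin a,\qquad \Phi=\tfrac12(\cos a+\cos b).$$
The cell edges form the set $\cos b=\cos a$. We round off its corners. Define
$$g(\sigma)=\sigma-\frac1A\int_0^\sigma(1-\mu|\xi|)_+\,d\xi,\qquad \delta=\frac1{2\mu A}.$$
Since $A\ge2$ and $\mu>1$, the function $g$ is odd and $C^1$, with $0<g'\le1$ and $g(1)=1-\delta$. Hence
$$|g(\sigma)|\le\min\{|\sigma|,\,1-\delta\}\qquad(|\sigma|\le1).\tag{7}$$

Let $\gamma(t)$, $t\in\mathbb R$, be the curve whose coordinates $(a,b)$ are given by
$$b=\arccos g(\cos a),\qquad \dot a=-A\sin b,\qquad a(0)=\pi/2 .$$
Here $\sin b=\sqrt{1-g(\cos a)^2}$ is a positive, $\pi$-periodic, $C^1$ function of $a$. So $\gamma$ is well defined and $C^1$, and $\gamma(0)=x_{\rm f}$.

### It is admissible

Differentiating $\cos b=g(\cos a)$ and cancelling $\sin b$ gives $\dot b=-Ag'(\cos a)\sin a$. The $a$-components of $\dot\gamma$ and $V(\gamma)$ agree, so
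$$\sqrt2\,|\dot\gamma-V(\gamma)|=|\dot b+A\sin a|=(1-\mu|\cos a|)_+\,|\sin a| .$$
By (7), $|\cos b|\le|\cos a|$, and hence $|\Phi(\gamma)|\le|\cos a|$. Thus $\gamma$ is admissible.

### Its speed

The coordinate $a$ decreases by $\pi$ in every time interval of length
$$T=\frac1A\int_0^\pi\frac{da}{\sin b}.$$
By (7), $\sin b\ge\max\{|\sin a|,\sqrt\delta\}$. With $\alpha=\arcsin\sqrt\delta$, this gives
$$AT\le\frac{2\alpha}{\sin\alpha}+2\int_\alpha^{\pi/2}\frac{da}{\sin a}
=\frac{2\alpha}{\sin\alpha}+2\log\frac{1+\cos\alpha}{\sin\alpha}
\le\pi+\log\frac4\delta=\pi+\log(8\mu A).\tag{8}$$
At time $-T$ we have $(a,b)=(3\pi/2,\pi/2)$, and $b$ always lies in $(0,\pi)$. In the original coordinates, therefore,
$$\gamma(-T)=\Big(\pi,\frac\pi2\Big),\qquad \lim_{t\to\infty}\frac{\gamma(-t)}t=\frac\pi{2T}\,(1,1).$$

### All directions

The reflections in the lines $x_1=\pi$ and $x_2=0$ preserve both the vector field $V$ and the function $\Phi$. So they preserve admissibility.

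The first reflection fixes $\gamma(-T)$, so we may apply it to the part of $\gamma$ before time $-T$. The second fixes $x_{\rm f}$, so we may apply it to the whole curve. This yields four admissible curves with $\gamma(0)=x_{\rm f}$ and
$$\frac{\gamma(-t)}t\longrightarrow\frac\pi{2T}\,(\pm1,\pm1).$$
Choose the signs opposite to those of $p_1$ and $p_2$. Then (6) and (8) give
$$\liminf_{t\to\infty}-\frac{G(x_{\rm f},t)}t\ge\frac{\pi\,(|p_1|+|p_2|)}{2T}\ge c .$$
This is (ii).

Finally, (i) gives $u((\pi,0),t)\ge-r$. Hence
$$\operatorname{osc}u(\cdot,t)\ge-r-G(x_{\rm f},t)+p\cdot x_{\rm f},$$
and (iii) follows from (ii). Theorem 1 is proved. ∎

## 5. Remarks

**Caprio's corollaries.** Corollaries 2.2 and 2.3 of [3] treat perturbed data and the small-scale limit. Both extend to the range of Theorem 1.

For data $p\cdot x+u_0(x)$ with $u_0$ continuous and periodic, add $\min u_0$ to $B$ and $\max u_0$ to the right side of (6). Nothing else changes.

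For the rescaled solutions $G^\varepsilon(x,t)=\varepsilon G(x/\varepsilon,t/\varepsilon)$ and any $t>0$, statements (i) and (ii) give
$$\liminf_{\varepsilon\to0}\big[G^\varepsilon((\varepsilon\pi,0),t)-G^\varepsilon(\varepsilon x_{\rm f},t)\big]\ge ct.$$
So no sequence $G^{\varepsilon_j}$ with $\varepsilon_j\to0$ converges locally uniformly.

**The Xin–Yu estimate.** The proof of (ii) needs only $\mu\ge1$ and $A\ge2$. Along our curves, (7) gives $|\Phi|\le1-\delta/2$, that is, $\mu|\Phi|\le\mu-d/(4\mu)$. This is at most $1$ when $d<1/4$ and $1\le\mu\le1+d/10$. In that range (5) also holds along our curves for the uncut Hamiltonian. So Section 4 also reproves the case of the Xin–Yu estimate that [3] quotes.

## Appendix. Rigidity of barrier certificates

Caprio's second result [3, Theorem 2.5] is independent of Theorem 1. We keep his pointwise estimate and replace his analysis of the flow of $V$ by one integration by parts.

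Let $V$ now be any $C^2$ divergence-free field on $\mathbb R^n/\ell\mathbb Z^n$, and let $d>0$. For unit vectors $\nu$ put
$$H(x,\nu)=(1+d\,\nu^{\mathsf T}DV(x)\nu)_++V(x)\cdot\nu .$$
Set $r_0=\min\{d,\ \ell/2,\ 1/(d\|D^2V\|_\infty)\}$, with $1/0=\infty$.

**Theorem 4 (Caprio).** *Let $K$ be a nonempty closed subset of the torus, and let $0\le2d\varepsilon<r_0$. Suppose that $H(x,\nu)\le\varepsilon$ whenever $|\nu|=1$ and $x$ is a nearest point of $K$ to $x+h\nu$ for some $h\in(0,\ell/2)$. Then $\operatorname{dist}(\cdot,K)\le2d\varepsilon$ everywhere.*

*Proof.* Let $\rho=\operatorname{dist}(\cdot,K)$ and $U=\{2d\varepsilon<\rho<r_0\}$. The Lipschitz function $\rho$ is differentiable at almost every $y\in U$. At such a point, $y=x+\rho\nu$, where $x\in K$ is a nearest point and $\nu=\nabla\rho(y)$ is a unit vector.

Put $s=\nu^{\mathsf T}DV(x)\nu$. Taylor's formula and $\rho<r_0$ give
$$V(y)\cdot\nu\le V(x)\cdot\nu+\rho s+\frac\rho{2d}
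\le\varepsilon-(1+ds)_++\frac\rho d(1+ds)-\frac\rho{2d}
\le\varepsilon-\frac\rho{2d}<0 .$$

The Lipschitz function $f=\min\{\max\{\rho,2d\varepsilon\},r_0\}$ satisfies $\nabla f=\mathbf 1_U\nabla\rho$ almost everywhere. Since $\operatorname{div}V=0$,
$$0=\int V\cdot\nabla f=\int_UV\cdot\nabla\rho .$$
So the open set $U$ has measure zero and is therefore empty. The torus is connected, and $\rho$ is continuous and vanishes on $K$. Hence $\rho\le2d\varepsilon$. ∎
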